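\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\Ch}{\text{\upshape\v{C}ech}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
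\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}
\theoremstyle{remark}
\newtheorem{claim}[equation]{Claim}

\begin{document}

\title{When the \v{C}ech and the classifying stack topologies agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a group scheme $G$ locally of finite type over a topological field $k$, the set $H^1(k,G)$ carries a \v{C}ech topology and a classifying stack topology. \v{C}esnavi\v{c}ius proved that they agree if $k$ is \'etale-open, has finite degree of imperfection, and has finite-closed finite extensions. We replace these hypotheses by conditions that are necessary and sufficient for an arbitrary Hausdorff $k$. For groups with affine identity component, the conditions are forms of Krasner's lemma and, if $k$ is imperfect, the continuity of $p$-th roots. General groups require one more condition, and an example with an abelian surface shows that it cannot be omitted. Over a Henselian valued field of characteristic $p$, the topologies agree for all $G$ exactly when the completion is separable over $k$ and $[k:k^p]$ is smaller than the cofinality of the value group. If this inequality fails, they differ for every nonsmooth $G$ of finite type.
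\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two topologies on one set}\label{intro}
Let $k$ be a Hausdorff topological field of characteristic $p\ge 0$ and let $G$ be a $k$-group scheme locally of finite type. The flat cohomology set $H^1(k,G)$ can be infinite even when $G$ is finite and $k$ is a local field, and duality theorems then require a topology on it. There are two candidates. The \v{C}ech topology \cite[III.\S6]{Mil06} comes from spaces of cocycles for finite extensions of $k$. The classifying stack topology \cite{Ces15}, an instance of a construction of Moret-Bailly \cite[\S2]{MB01}, comes from all algebraic families of torsors. The identity map
\[
b_G\colon H^1(k,G)_{\Ch}\longrightarrow H^1(k,G)
\]
from the first to the second is always continuous. The comparison theorem of \v{C}esnavi\v{c}ius \cite[5.11]{Ces15} states that $b_G$ is a homeomorphism provided that
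\begin{enumerate}[label=(\arabic*)]
\item $k$ is \emph{\'etale-open}: \'etale morphisms are open on $k$-points;
\item each finite extension $L/k$ is \emph{finite-closed}: finite morphisms are closed on $L$-points;
\item $[k:k^p]<\infty$ if $p>0$.
\end{enumerate}
He also gave a field that satisfies (1) and (2) but for which $b_{\alpha_p}$ is not a homeomorphism \cite[5.12]{Ces15}. Our aim is to find all the fields over which the comparison theorem holds.

\subsection{The conditions on the field}\label{conditions}
The \emph{finite topology} on a $k$-vector space $M$ is the one whose closed sets are those that meet every finite-dimensional subspace $k^n\subset M$ in a closed set. We write $M_\fin$ for the resulting space. Consider the following conditions, in which $X$ ranges over $k$-schemes of finite type.
\begin{itemize}[leftmargin=3.5em]
\item[(K$_0$)] For every finite \'etale $Z\to X$, the image of $Z(k)\to X(k)$ is open.
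\item[(K)] For every finite \'etale $Z\to X$, the map $Z(k)\to X(k)$ is open.
\item[(S)] For every torsor $T\to X$ under a smooth $k$-group, the image of $T(k)\to X(k)$ is open.
\item[(F)] (For $p>0$.) The map $k\to (k^{1/p})_\fin$, $a\mapsto a^{1/p}$, is continuous.
\end{itemize}
Condition (K$_0$) is a form of Krasner's lemma: among separable monic polynomials of a given degree, those with a root in $k$ form an open set. Condition (K) adds that the root moves continuously. An \'etale-open field satisfies (K$_0$), (K), and (S), the last by \cite[3.5~(a)]{Ces15}.

In our main result we set $G_n:=\alpha_p^n\rtimes\fS_n$ if $p>0$ and $G_n:=\fS_n$ if $p=0$.

\begin{thm}\label{main}
Let $k$ be any Hausdorff topological field.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $b_G$ is a homeomorphism for every locally of finite type $G$ whose identity component is affine;
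\item $b_{G_n}$ is a homeomorphism for every $n\ge 1$;
\item $k$ is perfect and satisfies {\upshape(K$_0$)}, or $k$ is imperfect and satisfies {\upshape(K)} and {\upshape(F)}.
\end{enumerate}
\item The map $b_G$ is a homeomorphism for every locally of finite type $G$ if and only if {\upshape(iii)} and {\upshape(S)} hold.
\item Condition {\upshape(S)} cannot be omitted from {\upshape(b)}: there are a $k$ of characteristic $0$ satisfying {\upshape(K$_0$)} and an abelian surface $A$ over $k$ for which $b_A$ is not a homeomorphism.
\end{enumerate}
\end{thm}

In particular, for an imperfect \'etale-open field the single condition (F) replaces (2) and (3), and the comparison holds for all groups as soon as it holds for $\alpha_p$ (Corollary \ref{etale-open}). For valued fields we make (F) explicit. When the degree of imperfection is too large, we also determine the finite type groups for which the comparison survives.

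\begin{thm}\label{valued}
Let $k$ be a field of characteristic $p>0$ with a nontrivial Henselian valuation of any rank, let $\widehat k$ be its completion, and let $\chi$ be the cofinality of its value group.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The map $b_G$ is a homeomorphism for every locally of finite type $G$ if and only if $\widehat k/k$ is separable and $[k:k^p]<\chi$.
\item If $[k:k^p]\ge\chi$ and $G$ is of finite type, then $b_G$ is a homeomorphism if and only if $G$ is smooth.
\end{enumerate}
\end{thm}

Thus, if $k$ is complete of rank $1$ and $G$ is of finite type, the two topologies agree exactly when $G$ is smooth or $[k:k^p]<\infty$. In higher rank, hypothesis (3) is not necessary (Example \ref{infinite-eg}).

\subsection{The method}
As in \cite{Ces15}, we use twisting and we write $G$ as an extension of a smooth group by a finite connected one. A family of torsors under a finite connected group has canonical points over some $k^{1/p^r}$, and (F) makes these points vary continuously. This removes the need for finite-closedness and for a single finite extension that splits the whole family. To dispense with \'etale-openness, we show that the required reductions of structure group exist over finite unramified covers, which (K$_0$) and (K) control. In the converse direction, the roots of a polynomial can be encoded in a $G_n$-torsor, which explains why (K) appears for imperfect fields.

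\begin{rem}
According to \cite[1.6]{Ces15}, the valued field case of the comparison theorem was also obtained by Gille and Moret-Bailly; their work with Gabber \cite{GGMB14} studies torsors over Henselian fields with $\widehat k/k$ separable. Bac and Thang \cite{BT14} consider affine groups over complete fields of rank $1$, with a different definition of the \v{C}ech topology (see \cite[1.7]{Ces15}).
\end{rem}

\begin{rem}
For nondiscrete $k$, \'etale-openness is the gt-henselianity of \cite{DWY}. Conditions (K) and (K$_0$) were introduced for model-theoretic purposes by Johnson \cite[\S2]{Joh26} under the names st- and bt-henselianity, and Lemma \ref{large} below is his. The translation argument of Lemma \ref{translate} adapts the classical proof of local isotriviality of torsors under smooth affine groups (compare \cite[XIV.1.4]{Ray70}). The use of traces of $2$-forms in \S\ref{abelian} goes back to Mumford \cite{Mum68}.
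\end{rem}

\begin{rem}
We treat only degree $1$. In degrees $n\ge2$ the comparison of \cite[\S6]{Ces15} does not use (2) or (3), and we add nothing to it. Also, we do not know whether (S) follows from (K) and (F) when $k$ is imperfect.
\end{rem}

\subsection{The contents of the paper}
After a reformulation in \S\ref{families}, we treat finite connected groups in \S\ref{connected} and reduction of the structure group in \S\ref{neighborhoods}. Parts (a) and (b) of Theorem \ref{main} are proved in \S\ref{comparison}, Theorem \ref{valued} in \S\ref{valued-sec}, and part (c) of Theorem \ref{main} in \S\ref{abelian}.

\subsection{Notation and conventions}
A \emph{$k$-group} is a $k$-group scheme locally of finite type, and $G^\circ$ is its identity component. Torsors, quotients, and cohomology are fppf; torsors may be algebraic spaces. For $X$ locally of finite type over $k$, the set $X(k)$ has its usual topology \cite[2.2]{Ces15}. Finite extensions of $k$ are taken inside a fixed $\overline k$.

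\section{Families of torsors}\label{families}

The goal of this section is to describe both topologies in the same terms.

\subsection{Families and split families}
A \emph{family} is a $G$-torsor $T\to X$ over a $k$-scheme locally of finite type. It defines a map
\[
c_T\colon X(k)\to H^1(k,G),\qquad x\mapsto [T_x].
\]
A subset is open in the classifying stack topology if its preimage under every $c_T$ is open. We call a family \emph{split} if it becomes trivial over $X_L$ for some finite extension $L/k$.

For such an $L$, let $Z^1_L\subset\Res_{L\otimes_kL/k}(G_{L\otimes_kL})$ be the closed subscheme of $1$-cocycles. The group $C^0_L:=\Res_{L/k}(G_L)$ acts on it. A subset is open in the \v{C}ech topology if its preimage in every $Z^1_L(k)$ is open \cite[5.1]{Ces15}.

\begin{lemma}\label{formal}\hfill
\begin{enumerate}[label={\upshape(\alph*)}]
\item A subset of $H^1(k,G)_\Ch$ is open if and only if its preimage under $c_T$ is open for every split family $T$.
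\item The map $b_G$ is a homeomorphism if and only if $c_T\colon X(k)\to H^1(k,G)_\Ch$ is continuous for every family $T\to X$.
\item Any $k$-morphism $\B G\to\B G'$ induces a map $H^1(k,G)\to H^1(k,G')$ that is continuous for each of the two topologies.
\end{enumerate}
\end{lemma}

\begin{proof}
By descent, $Z^1_L$ represents the functor that sends $X$ to the set of isomorphism classes of $G$-torsors over $X$ equipped with a trivialization over $X_L$. This gives (a), hence the continuity of $b_G$, and hence (b). A morphism as in (c) sends families to families. It sends split families to split families because the image of the trivial torsor has a point over a finite extension of $k$.
\end{proof}

In particular, as in \cite[3.4, 5.6]{Ces15}, twisting by a $G$-torsor over $k$ is a homeomorphism for both topologies.

\section{Finite connected groups and $p$-th roots}\label{connected}

In this section $p>0$. We show that (F) implies the comparison for finite connected groups and that, for imperfect $k$, it follows from the comparison for $\alpha_p$.

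\subsection{The natural and the finite topologies}
Linear maps are continuous for finite topologies, and linear injections are closed embeddings. The finite topology is finer than every topological vector space topology.

For a power $q$ of $p$, the \emph{natural} topology on $k^{1/q}$ is the one transported from $k$ by $a\mapsto a^{1/q}$. It makes $k^{1/q}$ a topological field and a topological $k$-vector space. Thus (F) says that the natural and the finite topologies on $k^{1/p}$ coincide.

\begin{lemma}\label{products}
If addition is continuous on $M_\fin$, then $(M_\fin)^N=(M^N)_\fin$ for every $N\ge1$.
\end{lemma}

\begin{proof}
We may assume that $\dim M$ is infinite. Then $M^N\cong M$, so addition is continuous on $(M^N)_\fin$. The identity $(M_\fin)^N\to(M^N)_\fin$ is a sum of $N$ continuous maps, so it is continuous. Its inverse is continuous because the projections are linear.
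\end{proof}

\begin{lemma}\label{iterate}
If {\upshape(F)} holds, then for all $q$ and $N$ the product of the natural topologies on $(k^{1/q})^N$ is the finite topology over $k$.
\end{lemma}

\begin{proof}
Lemma \ref{products} gives the case $q=p$. Assume the claim for $q$. Transporting it along the isomorphism of topological fields $k\cong k^{1/p}$, we find that the natural topology on $(k^{1/pq})^N$ is its finite topology over $k^{1/p}$. Let $C\subset(k^{1/pq})^N$ be closed for the finite topology over $k$. By the case $q=p$, it meets each finite-dimensional $k^{1/p}$-subspace $(k^{1/p})^m$ in a set that is closed for the natural topology of $(k^{1/p})^m$. Hence $C$ is closed for the natural topology.
\end{proof}

\begin{prop}\label{finite-connected}
If {\upshape(F)} holds, then $b_H$ is a homeomorphism for every finite connected $k$-group $H$.
\end{prop}

\begin{proof}
We check the criterion of Lemma \ref{formal}~(b) for a family $T=\Spec B'\to X=\Spec B$. Choose $q$ such that every element of the augmentation ideal of $H$ has $q$-th power zero. For $f\in B'$, the element $f^q$ is then $H$-invariant, so it lies in $B$. Set $V:=k^{1/q}$. For $x\in X(k)$, the rule $f\mapsto (f^q(x))^{1/q}$ defines a point $\sigma(x)\in T_x(V)$.

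Fix closed immersions $X\subset\bA^M$ and $T\subset\bA^N$. The map
\[
j\colon X(k)\to(k^M\oplus V^N)_\fin\subset (V^{M+N})_\fin,\qquad x\mapsto(x,\sigma(x)),
\]
is continuous by Lemma \ref{iterate}, because the $q$-th powers of its coordinates are regular functions of $x$.

For a closed $C\subset H^1(k,H)_\Ch$, set
\[
\widetilde C:=\{(x,s)\ :\ x\in c_T^{-1}(C),\ s\in T_x(V)\}\subset k^M\oplus V^N.
\]
Let $L\subset V$ be a finite extension of $k$ and let $Y:=X\times_{\Res_{L/k}(X_L)}\Res_{L/k}(T_L)$. Then $Y(k)$ is the closed subspace of $k^M\oplus L^N$ formed by the pairs $(x,s)$ with $s\in T_x(L)$. The pullback of $T$ to $Y$ is split by $L$, so $\widetilde C\cap(k^M\oplus L^N)$ is closed. Every finite-dimensional subspace lies in some $k^M\oplus L^N$. Thus $\widetilde C$ is closed for the finite topology, and $c_T^{-1}(C)=j^{-1}(\widetilde C)$ is closed.
\end{proof}

\begin{prop}\label{alpha}
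Suppose that $k$ is imperfect and set $V:=k^{1/p}$. Let $\rho\colon H^1(k,\alpha_p)=k/k^p\to V/k$ be the bijection induced by $a\mapsto a^{1/p}$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The map $\rho\colon H^1(k,\alpha_p)_\Ch\to(V/k)_\fin$ is continuous.
\item If $b_{\alpha_p}$ is a homeomorphism, then {\upshape(F)} holds.
\end{enumerate}
\end{prop}

\begin{proof}
(a) A cocycle in $\alpha_p(L\otimes_kL)\subset L\otimes_kL$ has the form $1\otimes s-s\otimes1$ with $s\in L\cap V$. Up to a sign fixed by conventions, $\rho$ sends its class to $s$ mod $k$. The latter depends continuously on the cocycle because $s\mapsto 1\otimes s-s\otimes 1$ is a linear injection $(L\cap V)/k\to L\otimes_kL$ of finite-dimensional spaces.

(b) Give $V$ its natural topology. By (a) and the family $t^p=a$ over $\bA^1$, the projection $\pi\colon V\to(V/k)_\fin$ is continuous. So the quotient topology on $V/k$ is finer than the finite topology. Since it is a vector space topology, the two are equal, and addition is continuous on $(V/k)_\fin$. Choose $\beta\in V\setminus k$. By Lemma \ref{products}, the linear injection
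\[
V\to((V/k)^2)_\fin,\qquad v\mapsto(\pi(v),\pi(\beta v)),
\]
is continuous. Composing it with a linear retraction, we find that the identity $V\to V_\fin$ is continuous.
\end{proof}

\section{Torsors over finite neighborhoods}\label{neighborhoods}

Throughout this section $k$ is nondiscrete, hence infinite, and satisfies (K$_0$). The goals are Propositions \ref{cech-discrete} and \ref{reduction}, which take the place of the implicit function theorem.

\subsection{Finite neighborhoods}\label{fin-nbhd}
Let $X$ be a $k$-scheme locally of finite type and let $x\in X(k)$. A \emph{finite neighborhood} of $x$ is a finite unramified morphism $W\to X'$ to a Zariski open neighborhood $X'$ of $x$, together with a point $w\in W(k)$ above $x$ at which the morphism is \'etale.

If $Z\to X$ is finite \'etale, then (K$_0$) applied to $\Isom_X(Z,Z_x\times X)$ shows that
\begin{equation}\label{krasner}
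Z_y\cong Z_x\quad\text{for all $y\in X(k)$ near $x$.}
\end{equation}

\begin{lemma}\label{embed}
Over any infinite field $k$, let $W\to X$ be finite unramified and let $x\in X(k)$. After shrinking $X$ around $x$, there are closed immersions $W\subset Z\subset\bA^1_X$ with $Z\to X$ finite \'etale and $Z_x=W_x$.
\end{lemma}

\begin{proof}
We may assume $X$ affine. Let $d$ be the degree of the \'etale $k$-scheme $W_x$, and lift a generator of its coordinate ring to a function $\theta$ on $W$. By Nakayama's lemma, after shrinking $X$ the functions $1,\theta,\dots,\theta^{d-1}$ generate $\cO_W$ as an $\cO_X$-module. So $\theta$ is a root of a monic polynomial of degree $d$, whose value at $x$ is necessarily separable. Let $Z$ be its zero scheme and invert its discriminant.
\end{proof}

\begin{lemma}\label{image}
Let $(W,w)$ be a finite neighborhood of $x$. The image of $W(k)$ is a neighborhood of $x$ in $X(k)$. If {\upshape(K)} holds, then so is the image of every neighborhood of $w$ in $W(k)$.
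\end{lemma}

\begin{proof}
Choose $W\subset Z$ as in Lemma \ref{embed}. This closed immersion is \'etale at $w$, so $W$ contains an open subscheme $U\subset Z$ with $w\in U$. This proves the second assertion. For the first, apply Lemma \ref{embed} also to the reduced closed subscheme $C:=Z\setminus U$, to get a finite \'etale $Z'\supset C$ with $Z'_x=C_x$. By \eqref{krasner}, for $y$ near $x$,
\[
\#C_y(k)\le\#Z'_y(k)=\#C_x(k)<\#Z_x(k)=\#Z_y(k).
\]
Hence $U_y(k)\ne\emptyset$.
\end{proof}

\begin{lemma}[Johnson]\label{large}
If a smooth connected $k$-scheme has a $k$-point, then its $k$-points are Zariski dense.
\end{lemma}

\begin{proof}
We include a short proof. By \cite[Prop.~1.1]{Pop96}, it suffices to show that a smooth connected curve with a $k$-point $P$ has infinitely many. Let $C$ be its regular projective model and let $\cL$ be a line bundle with $\cL$ and $\cL(-P)$ very ample. By Bertini's theorem, some member of $|\cL(-P)|$ is \'etale over $k$ and avoids $P$. Adding $P$ gives an \'etale member $D$ of $|\cL|$. Together with a member disjoint from $D$, it defines a finite flat $C\to\bP^1$ with fiber $D$ over $0$. This morphism is finite \'etale over a neighborhood of $0$. By (K$_0$), the image of $C(k)$ contains a nonempty open subset of $k$, so it is infinite.
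\end{proof}

\begin{lemma}\label{translate}
Let a smooth connected $k$-group $E$ act on a $k$-scheme $Q$ of finite type, and let $q\in Q(k)$ have a faithfully flat orbit map $E\to Q$. Let $Y\to Q$ be a smooth morphism of schemes with a $k$-point $y$ above $q$, and let $\Sigma\ni q$ be a finite set of closed points of $Q$. Then there are an open $Q'\supset\Sigma$, a finite \'etale $Z\to Q'$ with a $k$-point above $q$, and a $g\in E(k)$ such that the composite $Z\to Q\xrightarrow{g}Q$ lifts to $Y$.
\end{lemma}

\begin{proof}
After slicing $Y$ through $y$, we may assume that $Y$ is affine and \'etale over $Q$. It is then finite over a dense open $U$ of the geometrically integral scheme $Q$. Since $E(\overline k)$ acts transitively on $Q(\overline k)$, the elements of $E$ that move $\Sigma$ into $U$ form a dense open $E'\subset E$. The scheme $Y\times_QE$ is \'etale over $E$ and has the $k$-point $(y,1)$. By Lemma \ref{large}, it has a $k$-point $(y',g)$ with $g\in E'(k)$. Take $Q':=g^{-1}U$ and let $Z\to Q'$ be the composite $Y_U\to U\xrightarrow{g^{-1}}Q'$. The point $y'\in Z(k)$ lies above $q$.
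\end{proof}

\begin{prop}\label{cech-discrete}
If $G$ is smooth, then $H^1(k,G)_\Ch$ is discrete.
\end{prop}

\begin{proof}
By descent, the orbit map $C^0_L\to Z^1_L$ of the trivial cocycle is the scheme of trivializations of the universal torsor. So it is smooth and surjective, and hence so is the orbit map of every $q\in Z^1_L(k)$. Let $E$ be the identity component of the smooth group $C^0_L$ and let $Q\subset Z^1_L$ be the $E$-orbit of $q$, which is open. Apply Lemma \ref{translate} with $Y=E$. The image of the resulting $Z(k)$ is open by (K$_0$), contains $q$, and lies in the $E(k)$-orbit of $q$. Thus the fibers of $Z^1_L(k)\to H^1(k,G)$ are open.
\end{proof}

\subsection{Two subgroups}\label{subgroups}
For a $k$-group $G$, choose a finite connected normal subgroup $H$ with $G/H$ smooth \cite[5.8]{Ces15}. Let $G_\ant$ be the kernel of $G^\circ\to\Spec\cO(G^\circ)$. By the affinization theorem \cite[III, \S3, no.~8]{DG70}, the group $G_\ant$ is smooth, connected, and central in $G^\circ$, and $\overline G:=G^\circ/G_\ant$ is affine. If $G^\circ$ is affine, then $G_\ant=1$. By centrality, multiplication is a homomorphism $G_\ant\times H\to G$.

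\begin{prop}\label{reduction}
Let $T\to X$ be a family of $G$-torsors and let $x\in X(k)$ be such that $T_x$ is trivial. There is a finite neighborhood $(W,w)$ of $x$ such that $T_W$ is induced from a $(G_\ant\times H)$-torsor.
\end{prop}

\begin{proof}
We assume that $X$ is affine and shrink it around $x$ whenever needed.

We first reduce to $G^\circ$. The quotient $T/G^\circ$ is \'etale and separated over $X$, so it is a scheme. Let $w_1$ be the image in it of a point of $T_x(k)$, and let $W_1\subset T/G^\circ$ be the schematic closure of an affine open neighborhood of $w_1$. Over an affine fppf cover $X_1\to X$ that trivializes $T$, the scheme $T/G^\circ$ becomes a disjoint union of finite $X_1$-schemes, and the chosen affine open meets only finitely many of them. Since schematic closure commutes with flat base change, $W_1$ is finite over $X$. Thus $(W_1,w_1)$ is a finite neighborhood. The pullback $T_1$ of $T\to T/G^\circ$ to $W_1$ is a $G^\circ$-torsor that induces $T_{W_1}$ and is trivial at $w_1$.

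Next we reduce the $\overline G$-torsor $\overline T_1:=T_1/G_\ant$ along $H\to\overline G$. Choose embeddings $\overline G\subset\GL_n$ and $H\subset\GL_m$, and consider
\[
Y:=(\GL_n\times\GL_m)/H\longrightarrow Q:=\GL_n/\overline G.
\]
This morphism is fppf locally a product with fiber $(\overline G\times\GL_m)/H$. This fiber is in turn an fppf bundle with base $G^\circ/G_\ant H$ and fiber $\GL_m/(H\cap G_\ant)$, both of which are quotients of smooth groups. Hence $Y\to Q$ is smooth. It has a $k$-point above the base point $q$ of $Q$. The $\overline G$-torsor $\GL_n\to Q$ is invariant under $\GL_n(k)$, and its pullback to $Y$ is induced from an $H$-torsor.

Vector bundles over semilocal schemes are trivial, so after shrinking $X$ the torsor $\overline T_1$ is the pullback of $\GL_n\to Q$ along some $f\colon W_1\to Q$. As $\overline T_1$ is trivial at $w_1$, we may translate $f$ so that $f(w_1)=q$. Apply Lemma \ref{translate} with $E=\GL_n$ and $\Sigma=f((W_1)_x)$ to get $Z\to Q'$ and $z\in Z(k)$ above $q$. Shrink $X$ so that $f(W_1)\subset Q'$. Then $W:=W_1\times_QZ$ with $w:=(w_1,z)$ is a finite neighborhood of $x$, and $(\overline T_1)_W$ is induced from an $H$-torsor $T_H$.

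Finally, $(T_1)_W\times_{(\overline T_1)_W}T_H$ is a torsor under $G^\circ\times_{\overline G}H$ that induces $(T_1)_W$, and $(s,h)\mapsto(sh,h)$ is an isomorphism $G_\ant\times H\cong G^\circ\times_{\overline G}H$.
\end{proof}

\section{The comparison over an arbitrary topological field}\label{comparison}

In this section $k$ is again any Hausdorff topological field. We begin with what the groups $G_n$ detect.

\begin{prop}\label{necessity}
If $b_{G_n}$ is a homeomorphism for every $n\ge1$, then $k$ satisfies {\upshape(K$_0$)}. If in addition $k$ is imperfect, then it satisfies {\upshape(F)} and {\upshape(K)}.
\end{prop}

\begin{proof}
The group $\fS_n$ is a retract of $G_n$, so $b_{\fS_n}$ is a homeomorphism by Lemma \ref{formal}~(c). The cocycle schemes of $\fS_n$ are finite \'etale over $k$, so $H^1(k,\fS_n)_\Ch$ is discrete. Hence the isomorphism class of the fiber of a finite \'etale $Z\to X$ is locally constant on $X(k)$, which gives (K$_0$).

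Let $k$ be imperfect. Since $G_1=\alpha_p$, Proposition \ref{alpha}~(b) gives (F). To prove (K), choose $\beta\in k^{1/p}\setminus k$ and a linear form $\ell\colon k^{1/p}/k\to k$ with $\ell(\beta)=1$. By Proposition \ref{alpha}~(a),
\[
\lambda:=\ell\circ\rho\colon H^1(k,\alpha_p)_\Ch\to k
\]
is continuous. A $G_n$-torsor over $X$ amounts to a pair $(Z,P)$, where $Z\to X$ is finite \'etale of degree $n$ and $P$ is an $\alpha_p$-torsor over $Z$. For an open $O\subset k$, set
\[
\mathcal U_O:=\{[(Z,P)]\in H^1(k,G_n)\ :\ \lambda(P_z)\in O\text{ for some }z\in Z(k)\}.
\]

\begin{claim}
The set $\mathcal U_O$ is open in $H^1(k,G_n)_\Ch$.
\end{claim}

\begin{proof}
Let $(Z,P)$ be a family over $Y$ that is split by $L$, let $y_0\in Y(k)$, and let $z\in Z_{y_0}(k)$ satisfy $\lambda(P_z)\in O$. The cover $Z$ is pulled back from a cocycle scheme of $\fS_n$, so it is constant over a Zariski neighborhood of $y_0$. There $z$ extends to a section $\zeta$. Since $P$ is trivial over $Z_L$, the family $\zeta^*P$ of $\alpha_p$-torsors is split. So $y\mapsto\lambda(P_{\zeta(y)})$ is continuous, and takes values in $O$ near $y_0$.
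\end{proof}

Now let $Z\to X$ be finite \'etale of degree $n$. Working locally on $X$, we may assume by Lemma \ref{embed} that $Z\subset\bA^1_X$, with coordinate $\theta$. Let $P\to Z$ be the $\alpha_p$-torsor $t^p=\beta^p\theta^p$. Then $\lambda(P_z)=\theta(z)$ for $z\in Z(k)$. The image of $\{z\in Z(k):\theta(z)\in O\}$ in $X(k)$ is therefore $c_{(Z,P)}^{-1}(\mathcal U_O)$, which is open by the claim and the hypothesis. Since $Z(k)$ is a subspace of $X(k)\times k$, the map $Z(k)\to X(k)$ is open.
\end{proof}

\subsection{Proof of Theorem \ref{main} (a) and (b)}
If $k$ is discrete, then all the topologies are discrete and all the conditions hold. So let $k$ be nondiscrete.

The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) is Proposition \ref{necessity}. If every $b_G$ is a homeomorphism, then (iii) holds, so Proposition \ref{cech-discrete} shows that $H^1(k,G)$ is discrete for smooth $G$. The openness of its neutral class is condition (S).

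Conversely, assume (iii), and assume either that $G^\circ$ is affine or that (S) holds. By Lemma \ref{formal}~(b), we must show that $c_T\colon X(k)\to H^1(k,G)_\Ch$ is continuous at $x$ for every family $T\to X$ and every $x\in X(k)$. Twisting by $T_x$ preserves the assumptions, so we may suppose that $T_x$ is trivial. Let $H$ and $G_\ant$ be as in \S\ref{subgroups}. By Proposition \ref{reduction}, there is a finite neighborhood $(W,w)$ of $x$ over which $T$ is induced from a pair consisting of a $G_\ant$-torsor $T_\ant$ and an $H$-torsor $T_H$.

Suppose that $k$ is perfect. An $H$-torsor over $k$ is finite and geometrically connected, so it has a $k$-point. If $G^\circ$ is affine, then $G_\ant=1$, so $T_y$ is trivial for all $y$ in the image of $W(k)$. This image is a neighborhood of $x$ by Lemma \ref{image}. If instead (S) holds, then the image of $(T/H)(k)$ is a neighborhood of $x$, and $T_y$ is trivial on it because $T\to T/H$ is an $H$-torsor. In both cases $c_T$ is constant near $x$.

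Suppose that $k$ is imperfect. The map $c_{T_\ant}$ is constant near $w$: either $G_\ant=1$, or we apply (S) to the difference of $T_\ant$ and the constant torsor $(T_\ant)_w$. Thus, near $w$, the map $c_{T_W}$ is the composite
\[
W(k)\xrightarrow{\ c_{T_H}\ }H^1(k,H)_\Ch\longrightarrow H^1(k,G)_\Ch,
\]
where the second arrow comes from the morphism $\B H\to\B G$ that sends $P$ to the torsor induced from $((T_\ant)_w,P)$. Both arrows are continuous, by Proposition \ref{finite-connected} and Lemma \ref{formal}~(c). By (K) and Lemma \ref{image}, neighborhoods of $w$ map onto neighborhoods of $x$. Hence $c_T$ is continuous at $x$. \qed

\begin{cor}\label{etale-open}
Let $k$ be \'etale-open. If $k$ is perfect, then every $b_G$ is a homeomorphism. If $k$ is imperfect, then the following are equivalent: every $b_G$ is a homeomorphism; $b_{\alpha_p}$ is a homeomorphism; {\upshape(F)} holds.
\end{cor}

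\begin{proof}
Conditions (K) and (S) hold, so we combine Theorem \ref{main}~(b) with Proposition \ref{alpha}~(b).
\end{proof}

\begin{rem}
Corollary \ref{etale-open} contains \cite[5.11]{Ces15}. Indeed, suppose that $L=k^{1/p}$ is finite over $k$ and finite-closed for its vector space topology. Then the $p$-th power map $L\to L$ is a closed continuous injection with image $k$, and (F) follows.
\end{rem}

\section{Valued fields and large degree of imperfection}\label{valued-sec}

The goal of this section is Theorem \ref{valued}. Henselian valued fields are \'etale-open \cite[2.8]{Ces15}, so part (a) follows from Corollary \ref{etale-open} and the next proposition (a perfect field satisfies both conditions of (a)). Part (b) is a special case of Theorem \ref{nonsmooth}.

\begin{prop}\label{F-valued}
Let $k$ be a nontrivially valued field of characteristic $p>0$ whose value group has cofinality $\chi$. Then {\upshape(F)} holds if and only if $\widehat k/k$ is separable and $[k:k^p]<\chi$.
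\end{prop}

\begin{proof}
The natural topology on $V=k^{1/p}$ is its valuation topology. A $k$-linear injection $k^n\to V$ is a topological embedding if and only if its completion $\widehat k^n\to\widehat V$ is injective. One direction holds because embeddings of topological groups complete to embeddings. The other holds because a finite-dimensional Hausdorff topological vector space over $\widehat k$ has the product topology \cite[VI, \S5, no.~2, Prop.~4]{Bou}. By Mac Lane's criterion, $\widehat k/k$ is therefore separable if and only if
\begin{equation}\label{fd}
\text{every finite-dimensional subspace of $V$ inherits the product topology.}
\end{equation}

Condition (F) implies \eqref{fd}. If $[k:k^p]\ge\chi$, choose linearly independent elements $(e_\alpha)_{\alpha<\chi}$ of $V$ and scale them so that their valuations are cofinal. They form a set that has $0$ in its natural closure but meets each finite-dimensional subspace in a finite set. So (F) fails.

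Conversely, assume \eqref{fd} and $[k:k^p]<\chi$. Let $O\subset V_\fin$ be open and let $v\in O$. The space $V$ is a union of fewer than $\chi$ finite-dimensional subspaces $V_i$ containing $v$. By \eqref{fd}, there are balls $B_i$ around $v$ with $B_i\cap V_i\subset O$. Fewer than $\chi$ balls around $v$ contain a common ball, and this ball lies in $O$. Hence $O$ is open for the natural topology.
\end{proof}

\begin{eg}\label{infinite-eg}
The comparison theorem can hold with $[k:k^p]$ equal to any given infinite cardinal. Let $F$ be a field with $[F:F^p]$ equal to this cardinal, and let $\Lambda$ be a divisible ordered abelian group of larger cofinality. Let $k$ be the Henselization of $\Frac(F[t^\Lambda])$ for the $t$-adic valuation. Then $k^{1/p}=k\cdot F^{1/p}$. An $F$-basis of $F^{1/p}$ stays linearly independent over $\widehat k$, because $\widehat k$ has residue field $F$. So $\widehat k/k$ is separable and $[k:k^p]=[F:F^p]$, and every $b_G$ is a homeomorphism.
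\end{eg}

\begin{rem}
For a valuation of rank $1$, Henselianity is itself necessary. Indeed, assume (K$_0$) and let $\alpha\in\widehat k$ be separable algebraic over $k$ with minimal polynomial $P$. For $a\in k$ near $\alpha$, the polynomial $P-P(a)$ is near $P$ and has a root in $k$, so $\alpha\in k$ by \eqref{krasner}. Thus, in rank $1$ and characteristic $p>0$, every $b_G$ is a homeomorphism if and only if $k$ is Henselian, $\widehat k/k$ is separable, and $[k:k^p]<\infty$.
\end{rem}

To treat all nonsmooth groups, we need an invariant of torsors that generalizes the line spanned by $da$ for the $\alpha_p$-torsor $t^p=a$.

\subsection{A Kodaira--Spencer map}\label{KS}
Let $p>0$ and let $G$ be a nonsmooth $k$-group of finite type. It descends to a group $G_0$ over a finitely generated subfield $k_0\subset k$. Set $\Omega:=\Omega^1_{k/k_0}$.

We use the cotangent complex $L_{\B G_0/k_0}$ and its transitivity triangles \cite[\S8]{Ols07}. Its pullback to $\Spec k_0$ is $e^*L_{G_0/k_0}[-1]$, where $e$ is the unit section. Since $G_0$ is a local complete intersection, this complex lies in degrees $0$ and $1$. Its cohomology sheaves, like all coherent sheaves on $\B G_0$, are vector bundles, and $N:=\mathcal H^0(L_{\B G_0/k_0})$ has rank
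\[
r=\dim\Lie G-\dim G>0.
\]
A $G_0$-torsor $T$ over a $k_0$-scheme $Y$ is a morphism $f\colon Y\to\B G_0$, and $f^*L_{\B G_0/k_0}\to L_{Y/k_0}$ induces
\[
\kappa_T\colon f^*N\to\Omega^1_{Y/k_0}.
\]
This map is compatible with pullback in $Y$. In particular it vanishes if $T$ is trivial, because $f$ then factors through $\Spec k_0$. If $f$ is smooth, then $Y$ is smooth and there is an exact sequence of vector bundles
\begin{equation}\label{subbundle}
0\to f^*N\xrightarrow{\kappa_T}\Omega^1_{Y/k_0}\to\Omega^1_{Y/\B G_0}\to f^*\mathcal H^1(L_{\B G_0/k_0})\to0,
\end{equation}
so $\kappa_T$ is injective on every fiber. For a $G$-torsor $T$ over $k$, let $D(T)\subset\Omega$ be the image of $\kappa_T$. It depends only on $[T]$ and has dimension at most $r$.

\begin{lemma}\label{algebraic}
For each finite extension $L/k$ there is a finite-dimensional subspace $\Omega(L)\subset\Omega$ with the following property. For every family $T$ over an affine $Y$ that is split by $L$, with classifying morphism $f$, there is a map of vector bundles $\widetilde\kappa\colon f^*N\to\Omega(L)\otimes_k\cO_Y$ whose fiber at each $y\in Y(k)$ has image $D(T_y)$.
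\end{lemma}

\begin{proof}
Choose a $k$-basis $(e_i)$ of $L$ containing $1$, and let $\Omega(L)$ be spanned by the differentials of the structure constants of $L$ in this basis. Let $M$ be the cokernel of $\Omega(L)\otimes_k\cO_Y\to\Omega^1_{Y/k_0}$. The derivation $\cO_Y\to M$ kills the structure constants, so it extends to a derivation $\cO_Y\otimes_kL\to M\otimes_kL$ that kills the $e_i$. Hence $\Omega^1_{Y/k_0}\to M\subset M\otimes_kL$ factors through $\Omega^1_{Y_L/k_0}$. Since $T$ is trivial over $Y_L$, the image of $\kappa_T$ vanishes in $M$. As $f^*N$ is projective, $\kappa_T$ lifts to a map $\widetilde\kappa\colon f^*N\to\Omega(L)\otimes_k\cO_Y$. For $y\in Y(k)$, the composite $\Omega\to y^*\Omega^1_{Y/k_0}\to\Omega$ is the identity, so $\widetilde\kappa(y)=\kappa_{T_y}$.
\end{proof}

\begin{thm}\label{nonsmooth}
Let $k$ be a nondiscrete \'etale-open field of characteristic $p>0$ in which $0$ has a neighborhood basis of cardinality at most $\mu:=[k:k^p]$. For a $k$-group $G$ of finite type, $b_G$ is a homeomorphism if and only if $G$ is smooth.
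\end{thm}

\begin{proof}
For smooth $G$ both topologies are discrete \cite[5.4]{Ces15}. Let $G$ be nonsmooth and use the notation of \S\ref{KS}. The cardinal $\mu$ is infinite because $k$ is nondiscrete. Since $k_0$ is finitely generated, $\dim\Omega=\mu$.

Choose a finite connected normal $H_0\subset G_0$ with smooth quotient and an embedding $H_0\subset\GL_n$. The composite $\GL_n/H_0\to\B H_0\to\B G_0$ is smooth \cite[A.4]{Ces15}. Let $Q$ be an affine open neighborhood of the base point of $\GL_n/H_0$ that admits an \'etale morphism $(s_1,\dots,s_m)\colon Q\to\bA^m_{k_0}$, and let $T\to Q$ be the resulting $G_0$-torsor.

Let $M\subsetneq\Omega$ be a subspace. Every nonempty open subset of $k$ contains an $a$ with $da\notin M$. Indeed, if $da\in M$, we choose $b$ with $db\notin M$ and replace $a$ by $a+\varepsilon^pb$ with $\varepsilon\ne0$ small. By \'etale-openness it follows that, if $\dim M<\mu$, every nonempty open subset of $Q(k)$ contains a $y$ for which $ds_1(y),\dots,ds_m(y)$ are linearly independent modulo $M$.

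Choose such a point $y_0$ for $M=0$, and a basis $(O_\alpha)_{0<\alpha<\mu}$ of open neighborhoods of $y_0$, with repetitions allowed. By transfinite induction, choose $y_\alpha\in O_\alpha$ so that the $ds_i(y_\alpha)$, for $1\le i\le m$ and $0\le\alpha<\mu$, are linearly independent. The maps $y_\alpha^*\Omega^1_{Q/k_0}\to\Omega$ are then injective with independent images. By \eqref{subbundle}, the subspaces $D_\alpha:=D(T_{y_\alpha})$ have dimension $r$ and their sum is direct. Set
\[
C:=\{[P]\in H^1(k,G)\ :\ \dim D(P)<r,\text{ or }D(P)=D_\alpha\text{ for some }\alpha>0\}.
\]
The set $c_T^{-1}(C)$ contains every $y_\alpha$ with $\alpha>0$ but not $y_0$. So $C$ is not closed in $H^1(k,G)$.

On the other hand, consider a family over an affine $Y$ that is split by $L$. In the notation of Lemma \ref{algebraic}, the preimage of $C$ in $Y(k)$ is
\[
\{y:\operatorname{rank}\widetilde\kappa(y)<r\}\ \cup\bigcup_{\alpha>0,\ D_\alpha\subset\Omega(L)}\{y:\operatorname{Im}\widetilde\kappa(y)\subset D_\alpha\}.
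\]
Only finitely many $D_\alpha$ lie in $\Omega(L)$, so this set is Zariski closed. Hence $C$ is closed in $H^1(k,G)_\Ch$.
\end{proof}

\begin{eg}
The finite type assumption in Theorem \ref{nonsmooth} is needed. Let $\Gamma\to k$ be a surjection from a free abelian group, and let $G$ be the pullback of the Frobenius $\bG_a\to\bG_a$ along $\Gamma\to\bG_a$. Then $G$ is a nonsmooth extension of $\Gamma$ by $\alpha_p$. The connecting map $\Gamma\to H^1(k,\alpha_p)$ is onto and $H^1(k,\Gamma)=0$, so $H^1(k,G)=0$.
\end{eg}

\section{A counterexample with an abelian surface}\label{abelian}

In this section we prove Theorem \ref{main}~(c). We first build a torsor over a local ring that is trivial at the closed point but stays generically nontrivial on every finite \'etale cover. We then build a topological field out of a tower of such rings.

\subsection{The setup}
Let $A\subset\bP^N_\bC$ be an abelian surface with $\End(A)=\bZ$. For a field $F\supset\bC$, let $(\cO_F,\fm_F)$ be the local ring of $\bP^N_F$ at the generic point of $A_F$. Its residue field is $F(A)$. Set
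\[
K_F:=\Frac\cO_F,\qquad R_F:=F\oplus\fm_F\subset\cO_F.
\]
The ring $R_F$ is local with residue field $F$.

Let $\delta\colon A(-)\to H^1(-,A[2])$ be the Kummer map and let $\eta\in A(\bC(A))$ be the generic point. Since $A[2]\cong\mu_2^4$ and units lift from the residue field, $\delta(\eta)$ lifts to a class $P\in H^1(\cO_\bC,A[2])$. Let $T'$ be the induced $A$-torsor over $\cO_\bC$. It is a smooth projective scheme and is trivial over $\bC(A)$.

\begin{lemma}\label{glue}
The torsor $T'$ is the base change of an $A$-torsor $T$ over $R_\bC$.
\end{lemma}

\begin{proof}
We drop the subscript $\bC$. Let $B$ be a flat $R$-algebra with $B/\fm B=\bC$. Then $\fm B$ is also an ideal of $B\otimes_R\cO$, with quotient $\bC(A)$, and $B=(B\otimes_R\cO)\times_{\bC(A)}\bC$. The spectrum of a fiber product of rings along a surjection is the pushout in the category of schemes \cite[Thm.~5.1]{Fer03}, so
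\begin{equation}\label{kernels}
\Ker\bigl(A(B)\to A(\bC)\bigr)\cong\Ker\bigl(A(B\otimes_R\cO)\to A(\bC(A))\bigr).
\end{equation}
This applies to the tensor powers over $R$ of the Henselization $R^h$.

Whether a pair is Henselian depends only on its ideal, viewed as a nonunital ring \cite[Tag 09XI]{SP}. So $R^h\otimes_R\cO$ is Henselian local with residue field $\bC(A)$, and $T'$ has a section over it. The resulting cocycle in $A(R^h\otimes_RR^h\otimes_R\cO)$ vanishes in $A(\bC(A))$. By \eqref{kernels}, it comes from a cocycle for $R^h/R$. The latter descends to an \'etale cover of $\Spec R$ and defines $T$.
\end{proof}

\begin{lemma}\label{no-points}
If $B$ is a finite \'etale $R_F$-algebra and $K'$ is one of the field factors of $B\otimes_{R_F}K_F$, then $T'(K')=\emptyset$.
\end{lemma}

\begin{proof}
We may enlarge $F$ and assume it algebraically closed. Then $B/\fm_FB$ is a product of copies of $F$. So $K'$ is the fraction field of a finite \'etale $\cO_F$-domain $\cO'$ with $\cO'/\fm_F\cO'=F(A)^d$ for some $d\ge1$.

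Suppose that $T'(K')\ne\emptyset$, so that $P_{K'}=\delta(b)$ for some $b\in A(K')$. Rational maps from smooth varieties to abelian varieties are morphisms, so $b\in A(\cO')$, and $P_{\cO'}=\delta(b)$ by normality. The reductions $b_1,\dots,b_d$ of $b$ lie in $A(F(A))=\bZ\eta\oplus A(F)$ and satisfy $\delta(b_j)=\delta(\eta)$. Hence $b_j=m_j\eta+c_j$ with $m_j$ odd and $c_j\in A(F)$.

Let $\omega\ne0$ be an invariant $2$-form on $A$, and consider $\Tr_{\cO'/\cO_F}(b^*\omega)\in\Omega^2_{\cO_F/F}$. Its image in $\Omega^2_{F(A)/F}$ is
\[
\sum_jb_j^*\omega=\Bigl(\sum_jm_j^2\Bigr)\omega\ne0.
\]
However, $b^*\omega$ is regular on a smooth projective model of $K'$ that maps to $\bP^N_F$. In characteristic $0$, the trace of a regular form along a proper generically finite morphism of smooth varieties is regular \cite{Gri76}. Since $\bP^N_F$ has no nonzero regular $2$-form, we get a contradiction.
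\end{proof}

\subsection{The field $F^+$}\label{plus}
Let $B$ be a finite \'etale $R_F$-algebra equipped with an $R_F$-homomorphism $B\to F$. By Hensel's lemma, $B\to F\subset F(A)$ lifts uniquely to an $R_F$-homomorphism $B\to\widehat\cO_F$. Its image generates over $K_F$ a field factor of $B\otimes_{R_F}K_F$. Taking tensor products shows that these subfields of $\Frac\widehat\cO_F$ form a directed family. Let $F^+$ be their union. It has three properties.
\begin{enumerate}[label=(\arabic*)]
\item If a monic polynomial over $R_F$ has a separable reduction with a root in $F$, then it has a root in $F^+$.
\item $T'(F^+)=\emptyset$.
\item A proper $F$-scheme with an $F^+$-point has an $F$-point.
\end{enumerate}
Property (1) holds by construction and (2) is Lemma \ref{no-points}. For (3), apply the Lang--Nishimura lemma to the regular local ring $\widehat\cO_F$ to get an $F(A)$-point, and then to the local ring of $A_F$ at the origin to get an $F$-point.

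\subsection{Proof of Theorem \ref{main} (c)}
Set $k_0:=\bC$, $k_{i+1}:=k_i^+$, and $k:=\bigcup_ik_i$. Write $\fm_i:=\fm_{k_i}\subset k_{i+1}$ and $U_i:=\sum_{j\ge i}\fm_j$.

Each $\fm_j$ is a $k_j$-subspace that is closed under multiplication and meets $k_j$ in $0$. So $U_i$ is a $k_i$-subspace with $U_iU_i\subset U_i$ and $U_i\cap k_i=0$. An element $1+u_i+\dots+u_j$ with $u_l\in\fm_l$ is the product of $1+u_i+\dots+u_{j-1}\in k_j^\times$ and an element of the group $1+\fm_j$. By induction, $1+U_i$ is a multiplicative group. Hence the $U_i$ form a basis of neighborhoods of $0$ for a nondiscrete Hausdorff field topology on $k$.

We check (K$_0$). By Lemma \ref{embed}, it suffices to consider a separable monic $f\in k[t]$ with a root in $k$ and to show that nearby monic polynomials of the same degree have a root. Choose $i$ such that $k_i$ contains the coefficients and the root. A monic polynomial of the same degree with coefficients congruent to those of $f$ modulo $U_i$ has the form $f+g_i+\dots+g_j$, with $g_l\in\fm_l[t]$ of smaller degree. By \S\ref{plus}~(1) and induction on $l$, each $f+g_i+\dots+g_l$ is separable and has a root in $k_{l+1}$. So (K$_0$) holds, and $H^1(k,A)_\Ch$ is discrete by Proposition \ref{cech-discrete}.

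The torsor $T$ of Lemma \ref{glue} descends to $X=\Spec B$ for a finitely generated $\bC$-subalgebra $B\subset R_\bC$. Define points $x,y_i\in X(k)$ by
\[
x\colon B\to R_\bC/\fm_\bC=\bC\subset k,\qquad y_i\colon B\to R_{k_i}\subset k.
\]
For $h\in B$ we have $y_i(h)-x(h)\in\fm_i\subset U_i$, so $y_i\to x$. The torsor $T_x$ is trivial because it comes from $\bC$. The torsor $T_{y_i}$ comes from the base change of $T'$ to $k_{i+1}=k_i^+$. By \S\ref{plus}~(2) it has no $k_{i+1}$-point, and by \S\ref{plus}~(3) it has no $k$-point. Thus the neutral class is not open in $H^1(k,A)$, and $b_A$ is not a homeomorphism. \qed

\begin{rem}
The field just constructed fails (S), so it is not \'etale-open. Nevertheless, by Theorem \ref{main}~(a), the comparison holds over it for every group with affine identity component.
\end{rem}

\end{document}
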